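\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{as}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bh}{{\boldsymbol{h}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bomega}{{\boldsymbol{\omega}}}
\newcommand{\argmin}{\operatornamewithlimits{argmin}}

\begin{document}

\title{The Wasserstein Exponential Formula by Refinement of Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the exponential formula for functionals that are
$\lambda$-convex along generalized geodesics in the Wasserstein metric. It
applies to every $\lambda\in\R$ and every initial measure in the closure of the
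domain. Two uses of the discrete variational inequality show that the function
minimized in a proximal step grows at most exponentially when its two arguments
follow the discrete gradient flow, one along a partition of time and the other
along any refinement. Convergence then follows as for the Riemann integral, by
passing to a common refinement. The same inequality gives Craig's error
estimates, for equal and for varying time steps, with smaller constants.
\end{abstract}

\maketitle

\section*{Introduction}

For a smooth convex function $E$ on $\Rd$, an implicit Euler step of size $\tau$
for the equation $\dot u=-\nabla E(u)$ moves $u$ to the minimizer of
$v\mapsto |u-v|^2+2\tau E(v)$. This description needs only a distance, and
Jordan, Kinderlehrer, and Otto \cite{JKO} applied it to probability measures
with the Wasserstein metric $W_2$. The resulting \emph{proximal map} is
\begin{equation}\label{prox}
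J_\tau\mu=\argmin_\nu \Phi_\tau(\mu,\nu),\qquad
\Phi_\tau(\mu,\nu)=W_2^2(\mu,\nu)+2\tau E(\nu),
\end{equation}
and the \emph{exponential formula} asserts that its iterates converge to the
gradient flow $\mu(t)$ of $E$:
\[ \lim_{n\to\infty}J^n_{t/n}\mu=\mu(t). \]

For $E$ that is $\lambda$-convex along generalized geodesics, the formula is due
to Ambrosio, Gigli, and Savar\'e \cite[Theorem 4.0.4]{AGS}. They interpolate the
squared distance between two discrete solutions in both time variables and apply
a Gronwall lemma, and they obtain the optimal rate $O(n^{-1})$. Cl\'ement and
Desch \cite{CD} and Craig \cite{Craig} gave proofs by a recursion in two
indices, modeled on that of Crandall and Liggett \cite{CL}. Craig's theorem,
which is the one we reprove, includes the estimate
\begin{equation}\label{craig}
W_2(J^n_{t/n}\mu,\mu(t))\le \sqrt3\,\frac{t}{\sqrt n}\,e^{3\lambda^-t}\,
|\partial E|(\mu)\qquad\text{for } n>2\lambda^-t,
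\end{equation}
where $\lambda^-=\max\{0,-\lambda\}$. Her recursion is derived from transport
metrics, an Euler--Lagrange equation, a resolvent identity, and an approximate
contraction property of $J_\tau$. More recently, Conger, Hoffmann, and Savar\'e
\cite{CHS} proved convergence for a wider class of evolutions by doubling the
time variable. Cherf, Coudreuse, Farinelli, Di Marino, Naldi, and Santambrogio
\cite{CCFDNS} showed that $J_\tau$ is in fact $(1+\lambda\tau)^{-1}$-Lipschitz.
This compares steps of equal size, whereas the exponential formula also requires
a comparison between different sizes.

We make that comparison using $\Phi_\tau$ itself. Suppose for a moment that
$\lambda=0$. If $\mu'$ is reached from $\mu$ by \emph{any} number of proximal
steps of total length $\tau$, the standard discrete variational inequality gives
$\Phi_\tau(\nu,\mu')\le\Phi_\tau(\mu,\nu)$ for all $\nu$. The moving measure and
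the fixed one have changed places, so the inequality can be used again. If
$\nu'$ is reached from $\nu$ by other steps of total length $\tau$, then
\begin{equation}\label{idea}
\Phi_\tau(\mu',\nu')\le\Phi_\tau(\nu,\mu')\le\Phi_\tau(\mu,\nu).
\end{equation}
For $\lambda<0$, we add a constant to $E$ to make it nonnegative at the finitely
many measures involved. Each inequality in \eqref{idea} then holds up to a
factor $1+\lambda\tau$. Iterating compares the discrete flows along a partition
and along any refinement of it, and any two partitions have a common refinement.

The closest earlier argument is that of Ambrosio and Gigli
\cite[Section 3.2.4]{AG}. For $\lambda=0$, $E\ge0$, and initial data of finite
energy, they compare the steps $\tau$ and $\tau/2$ by telescoping energy
differences, and deduce convergence along dyadic subdivisions. Aubin-Frankowski,
Sodini, and Stefanelli \cite[Section 3]{ASS} extended this to general costs, for
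energies bounded below. The cancellation of energies in \eqref{idea} is the one
behind those proofs. The idea that a corrected squared distance contracts under
$J_\tau$ appears in Carlen and Craig \cite{CC}, where the correction involves
slopes; see also \cite[Lemma 4.2.4]{AGS}. Our contribution is Theorem
\ref{contraction}, in which one short computation handles negative $\lambda$,
energies unbounded below, arbitrary partitions, and different initial measures.
With it, the full theorem needs no recursion in two indices, no interpolation or
doubling of time, and no Lipschitz bound or resolvent identity for $J_\tau$. We
obtain \eqref{craig} with $\sqrt2\cdot16^{\lambda^-t}$ in place of
$\sqrt3\,e^{3\lambda^-t}$. As in \cite{Craig}, the order is $n^{-1/2}$; we do
not recover the optimal order of \cite{AGS}.

\section{Wasserstein Metric and the Proximal Map}\label{background}

Section \ref{setting} fixes the hypotheses, which are those of \cite{Craig}.
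Section \ref{flows} defines gradient flow and states two classical facts about a
single proximal step. To keep the paper self-contained, we prove both in the
appendix.

\subsection{Convexity Along Generalized Geodesics}\label{setting}
For Borel probability measures $\mu,\nu$ on $\Rd$, let $W_2^2(\mu,\nu)$ be the
minimum of $\int|x_1-x_2|^2$ over all couplings of $\mu$ and $\nu$. Fix a
probability measure $\omega_0$, and let
\[ \X=\mathcal P_{2,\omega_0}(\Rd)=\{\mu: W_2(\mu,\omega_0)<+\infty\}. \]
Then $(\X,W_2)$ is a complete metric space (see the appendix). The choice
$\omega_0=\delta_0$ gives the measures with finite second moment.

Given $\omega,\nu_0,\nu_1\in\X$, let $\bomega$ be a probability measure on
$(\Rd)^3$ under which $(x_1,x_2)$ is an optimal coupling of $\omega,\nu_0$ and
$(x_1,x_3)$ is an optimal coupling of $\omega,\nu_1$. The laws $\nu_\alpha$ of
$(1-\alpha)x_2+\alpha x_3$, $0\le\alpha\le1$, form a \emph{generalized geodesic}
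from $\nu_0$ to $\nu_1$ with base $\omega$. The number
$L=\|x_2-x_3\|_{L^2(\bomega)}$ is finite, and $W_2(\nu_0,\nu_\alpha)\le\alpha L$.

For $E:\X\to\R\cup\{+\infty\}$, write $D(E)=\{E<+\infty\}$. The following
assumption is in force throughout.

\begin{as}\label{assumption}
$D(E)$ is nonempty, and $E$ is lower semicontinuous. It is \emph{coercive}:
$\Phi_{\tau_0}(\mu_*,\cdot)$ is bounded below for some $\tau_0>0$ and
$\mu_*\in\X$. It is \emph{$\lambda$-convex along generalized geodesics} for some
$\lambda\in\R$: for all $\omega\in\X$ and $\nu_0,\nu_1\in D(E)$, some
generalized geodesic from $\nu_0$ to $\nu_1$ with base $\omega$ satisfies
\begin{equation}\label{convex}
E(\nu_\alpha)\le(1-\alpha)E(\nu_0)+\alpha E(\nu_1)
-\frac\lambda2\alpha(1-\alpha)L^2,\qquad 0\le\alpha\le1.
\end{equation}
\end{as}

By coercivity and the triangle inequality, for each $\nu\in\X$ there is $B>0$
with
\begin{equation}\label{coercive}
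E\ge -B\,\bigl(1+W_2^2(\cdot,\nu)\bigr).
\end{equation}
In particular, $E$ is bounded below on bounded sets. The \emph{metric slope} at
$\mu\in D(E)$ is
\[ |\partial E|(\mu)=\limsup_{\nu\to\mu}\frac{(E(\mu)-E(\nu))^+}{W_2(\mu,\nu)}, \]
and $D(|\partial E|)$ is the subset of $D(E)$ on which it is finite.

\subsection{Gradient Flow and One Proximal Step}\label{flows}
A curve $\mu(t)$ is \emph{locally absolutely continuous} on $(0,+\infty)$ if
$W_2(\mu(a),\mu(b))\le\int_a^b m$ for some $m\in L^1_{\rm loc}(0,+\infty)$ and
all $0<a<b$.

\begin{defi}\label{flowdef}
A \emph{gradient flow} of $E$ starting at $\mu\in\overline{D(E)}$ is a locally
absolutely continuous curve $\mu(t)$, $t>0$, which tends to $\mu$ as $t\to0$ and
satisfies, for each $\nu\in D(E)$,
\begin{equation}\label{evi}
\frac12\frac{d}{dt}W_2^2(\mu(t),\nu)+\frac\lambda2W_2^2(\mu(t),\nu)
\le E(\nu)-E(\mu(t))\qquad\text{for a.e. }t>0.
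\end{equation}
\end{defi}

There is at most one such curve \cite[Theorem 3.5]{MS}, which is why one speaks
of \emph{the} gradient flow. We will not use this fact.

The next two propositions go back to \cite[Theorems 4.1.2 and 3.1.6]{AGS}. In
both, $\tau>0$ and $\lambda^-\tau<1$.

\begin{prop}[discrete variational inequality]\label{onestep}
For $\mu\in\X$, problem \eqref{prox} has a unique minimizer $J_\tau\mu\in D(E)$.
It satisfies $E(J_\tau\mu)\le E(\mu)$ and, for all $\nu\in D(E)$,
\begin{equation}\label{devi}
(1+\lambda\tau)W_2^2(J_\tau\mu,\nu)-W_2^2(\mu,\nu)
\le2\tau\,[E(\nu)-E(J_\tau\mu)]-W_2^2(\mu,J_\tau\mu).
\end{equation}
\end{prop}

\begin{prop}[slope bounds]\label{slope}
For $\mu\in D(|\partial E|)$,
\[ |\partial E|(J_\tau\mu)\le\frac{|\partial E|(\mu)}{1-\lambda^-\tau},\qquad
E(\mu)-E(J_\tau\mu)\le\frac{\tau\,|\partial E|^2(\mu)}{(1-\lambda^-\tau)^2}. \]
\end{prop}

\section{Proof of the Exponential Formula}\label{main}

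In section \ref{manysteps}, we sum inequality \eqref{devi} over several steps.
In section \ref{refinement}, we apply the result twice to compare a partition
with a refinement. That comparison requires a lower bound on the energy, which
section \ref{lower} provides. Section \ref{conclusion} states and proves the
exponential formula.

\subsection{Several Proximal Steps}\label{manysteps}
A \emph{partition} of $t$ is a finite list $\bh=(h_1,\dots,h_n)$ of positive
numbers with sum $t$. We write
\[ |\bh|=\max_i h_i,\qquad J_\bh=J_{h_n}\circ\dots\circ J_{h_1}, \]
and we always require $\lambda^-|\bh|\le1/2$. For $t=0$ the list is empty,
$|\bh|=0$, and $J_\bh$ is the identity, as is $J_0$. A \emph{refinement} of
$\bh$ is obtained by replacing each $h_i$ with a partition of $h_i$. Two
partitions of $t$ have a common refinement, found by merging their sets of
partial sums.

The convex function $4^{-a}$ agrees with $1-a$ at $a=0$ and $a=1/2$, so
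$4^{-a}\le1-a$ in between. Hence, for $C\ge0$,
\begin{equation}\label{four}
\prod_i(1-Ch_i)^{-1}\le4^{Ct}\qquad\text{whenever }C|\bh|\le1/2.
\end{equation}

\begin{lem}\label{sum}
Given a partition $\bh$, let $q=\prod_i(1+\lambda h_i)$ and
$s=\sum_ih_i\prod_{j<i}(1+\lambda h_j)$. If $\bh$ is nonempty, then for
$\mu\in\X$ and $\nu\in D(E)$,
\[ q\,W_2^2(\nu,J_\bh\mu)+2s\,E(J_\bh\mu)\le W_2^2(\mu,\nu)+2s\,E(\nu). \]
\end{lem}

\begin{proof}
Let $\mu_0=\mu$ and $\mu_i=J_{h_i}\mu_{i-1}$. Since $E(\mu_i)\ge E(\mu_n)$,
inequality \eqref{devi} gives
\[ (1+\lambda h_i)W_2^2(\mu_i,\nu)-W_2^2(\mu_{i-1},\nu)
\le2h_i\,[E(\nu)-E(\mu_n)]. \]
Multiply by $\prod_{j<i}(1+\lambda h_j)$ and sum over $i$. The left side
telescopes.
\end{proof}

\subsection{A Partition vs.\ a Refinement}\label{refinement}
We now prove the general form of \eqref{idea} and iterate it. Only one of the
two initial measures needs to have finite energy.

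\begin{thm}[refinement inequality]\label{contraction}
Let $\bh$ be a partition of $t$, and let $\bh'$ be a refinement of $\bh$. If
$\mu\in\X$, $\nu\in D(E)$, and $c\le\min\{E(J_\bh\mu),E(J_{\bh'}\nu)\}$, then
\[ W_2^2(J_\bh\mu,J_{\bh'}\nu)
\le16^{\lambda^-t}\Bigl[W_2^2(\mu,\nu)+2|\bh|\,(E(\nu)-c)\Bigr]. \]
\end{thm}

\begin{proof}
Replacing $E$ by $E-c$ and $\lambda$ by $-\lambda^-$ preserves Assumption
\ref{assumption} and the proximal maps. So we may suppose that $c=0$ and
$\lambda\le0$. Proximal steps do not increase the energy, hence $E\ge0$ along
both discrete flows.

Consider one step $\tau=h_i$ of the first flow, leading from $\rho$ to $\rho'$.
Let the steps of $\bh'$ that subdivide it take the second flow from $\sigma$ to
$\sigma'$. For any partition of $\tau$, all the products in Lemma \ref{sum} lie
in $[1+\lambda\tau,1]$, so that
\[ q\ge1+\lambda\tau,\qquad(1+\lambda\tau)\tau\le s\le\tau. \]
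Apply the lemma to the passage from $\rho$ to $\rho'$ with test measure
$\sigma$, and then to the passage from $\sigma$ to $\sigma'$ with test measure
$\rho'$. As the energies are nonnegative, we get
\[ (1+\lambda\tau)\,\Phi_\tau(\sigma,\rho')\le\Phi_\tau(\rho,\sigma),\qquad
(1+\lambda\tau)\,\Phi_\tau(\rho',\sigma')\le\Phi_\tau(\sigma,\rho'). \]
Thus $(1+\lambda\tau)^2\Phi_\tau(\rho',\sigma')\le\Phi_\tau(\rho,\sigma)$. Adding
$2(|\bh|-\tau)$ times the inequality $(1+\lambda\tau)^2E(\sigma')\le E(\sigma)$
yields
\[ (1+\lambda h_i)^2\,\Phi_{|\bh|}(\rho',\sigma')\le\Phi_{|\bh|}(\rho,\sigma). \]
Iterating over $i$ and using \eqref{four}, we conclude that
\[ W_2^2(J_\bh\mu,J_{\bh'}\nu)\le\Phi_{|\bh|}(J_\bh\mu,J_{\bh'}\nu)
\le16^{\lambda^-t}\,\Phi_{|\bh|}(\mu,\nu).\qedhere \]
\end{proof}

\subsection{Lower Bounds on the Energy}\label{lower}
The following standard estimates allow us to choose $c$ independently of the
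partitions.

\begin{lem}\label{apriori}
Let $\mu\in\X$.
\begin{enumerate}[(i)]
\item For each $T>0$ there is $\delta>0$ such that the measures $J_\bh\mu$, with
$\bh$ a partition of some $t\le T$ and $|\bh|\le\delta$, form a bounded set. In
particular, their energies are bounded below.
\item If $\mu\in D(|\partial E|)$, then
$E(J_\bh\mu)\ge E(\mu)-t\,16^{\lambda^-t}|\partial E|^2(\mu)$ for every
partition $\bh$ of $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu_0=\mu$ and $\mu_i=J_{h_i}\mu_{i-1}$. For (i), fix $\nu\in D(E)$ and put
$D_i=1+W_2^2(\mu_i,\nu)$. By \eqref{devi} and \eqref{coercive},
\[ D_i-D_{i-1}\le h_i\bigl[2E(\nu)-2E(\mu_i)-\lambda W_2^2(\mu_i,\nu)\bigr]
\le Ch_iD_i, \]
where $C=2|E(\nu)|+2B+\lambda^-$. If $|\bh|\le\delta=1/(2C)$, then \eqref{four}
gives $D_n\le4^{CT}D_0$.

For (ii), Proposition \ref{slope} and \eqref{four} give
\[ E(\mu_{i-1})-E(\mu_i)
\le h_i\,|\partial E|^2(\mu)\prod_{j\le i}(1-\lambda^-h_j)^{-2}
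\le h_i\,16^{\lambda^-t}|\partial E|^2(\mu). \]
Now sum over $i$.
\end{proof}

\subsection{Convergence to the Gradient Flow}\label{conclusion}
Equal time steps have played no special role, so we state the result for all
partitions.

\begin{thm}[exponential formula]\label{expformula}
Let $E$ satisfy Assumption \ref{assumption}, and let $\mu\in\overline{D(E)}$.
\begin{enumerate}[(i)]
\item For each $t\ge0$, the measures $J_\bh\mu$ converge to a limit $\mu(t)$ as
$|\bh|\to0$ through partitions of $t$, uniformly for $t$ in bounded intervals.
In particular, $J^n_{t/n}\mu\to\mu(t)$ uniformly on compact subsets of
$[0,+\infty)$.
\item If $\mu\in D(|\partial E|)$, then for every partition $\bh$ of $t$ with
$\lambda^-|\bh|\le1/2$,
\begin{equation}\label{error}
W_2(J_\bh\mu,\mu(t))\le\sqrt{2t|\bh|}\;16^{\lambda^-t}\,|\partial E|(\mu).
\end{equation}
In particular, \eqref{craig} holds.
\item The curve $\mu(t)$ is the gradient flow of $E$ starting at $\mu$, in the
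sense of Definition \ref{flowdef}.
\end{enumerate}
\end{thm}

\begin{remark}[varying time steps]
Estimate \eqref{error} also implies the bound for unequal steps in the appendix
of \cite{Craig}, whose right side is
$2(|\bh|^2+3|\bh|t)^{1/2}e^{4\lambda^-t}|\partial E|(\mu)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{expformula}]
(i) Fix $T,\epsilon>0$, and choose $\nu\in D(E)$ with $W_2(\mu,\nu)\le\epsilon$.
By Lemma \ref{apriori}(i), there are $\delta>0$ and $c\in\R$ such that
$E(J_\bh\mu)\ge c$ and $E(J_\bh\nu)\ge c$ whenever $\bh$ is a partition of some
$t\le T$ with $|\bh|\le\delta$. Decrease $\delta$ so that
$2\delta(E(\nu)-c)\le\epsilon^2$. Let $\bh,\bk$ be two such partitions of the
same $t$, and let $\bh'$ be a common refinement. By Theorem \ref{contraction},
\[ W_2(J_\bh\mu,J_\bk\mu)
\le W_2(J_\bh\mu,J_{\bh'}\nu)+W_2(J_\bk\mu,J_{\bh'}\nu)
\le2\sqrt2\cdot4^{\lambda^-T}\epsilon. \]
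Since $\X$ is complete and $\delta$ does not depend on $t\in[0,T]$, this proves
(i).

(ii) By Lemma \ref{apriori}(ii), Theorem \ref{contraction} applies to every
refinement $\bh'$ of $\bh$, with $\nu=\mu$ and
$c=E(\mu)-t\,16^{\lambda^-t}|\partial E|^2(\mu)$. Letting $|\bh'|\to0$ gives
\eqref{error}. For \eqref{craig}, take $\bh=(t/n,\dots,t/n)$ and note that
$16<e^3$.

(iii) Let $\bh$ be a partition of $t\ge0$, and let $\bk$ be a partition of
$r>0$. Their concatenation is a partition of $t+r$. So by (i),
$J_\bh\mu\to\mu(t)$ and $J_\bk J_\bh\mu\to\mu(t+r)$ as $|\bh|,|\bk|\to0$. Apply
Lemma \ref{sum} to the partition $\bk$ and the initial measure $J_\bh\mu$. We
have $s=(q-1)/\lambda$ if $\lambda\ne0$ and $s=r$ otherwise. Hence
$q\to e^{\lambda r}$ and $s\to I(r)=\int_0^re^{\lambda u}\,du>0$. By lower
semicontinuity, $E(\mu(t+r))$ is finite and
\begin{equation}\label{integrated}
e^{\lambda r}W_2^2(\mu(t+r),\nu)-W_2^2(\mu(t),\nu)
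\le2I(r)\,[E(\nu)-E(\mu(t+r))]
\end{equation}
for all $\nu\in D(E)$. This is a known integrated form of \eqref{evi}; see
\cite{DS} and \cite[Theorem 3.3]{MS}. We check directly that it gives the three
requirements of Definition \ref{flowdef}.

\emph{Initial condition.} By Lemma \ref{apriori}(i), the curve is bounded on
$[0,1]$, so its energy is bounded below there. Taking $t=0$ in
\eqref{integrated} gives $\limsup_{r\to0}W_2(\mu(r),\nu)\le W_2(\mu,\nu)$. Since
$\nu\in D(E)$ may be arbitrarily close to $\mu$, it follows that $\mu(r)\to\mu$.

\emph{Absolute continuity.} For $t>0$, we may take $\nu=\mu(t)$ in
\eqref{integrated}. As $e^{-\lambda r}I(r)\le re^{\lambda^-r}$, this shows that
$E(\mu(t))$ is nonincreasing and that
\[ W_2^2(\mu(t+r),\mu(t))\le2re^{\lambda^-r}\,[E(\mu(t))-E(\mu(t+r))]. \]
For disjoint intervals $(a_j,b_j)$ in $[a,b]\subset(0,+\infty)$, the
Cauchy--Schwarz inequality now gives
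\[ \Bigl(\sum_jW_2(\mu(a_j),\mu(b_j))\Bigr)^2
\le2e^{\lambda^-b}\,[E(\mu(a))-E(\mu(b))]\sum_j(b_j-a_j). \]
Subdividing the intervals leaves the right side unchanged. So the arc length of
the curve is finite and absolutely continuous on $[a,b]$, and its derivative
serves as $m$.

\emph{Variational inequality.} For $\nu\in D(E)$, the function
$t\mapsto W_2^2(\mu(t),\nu)$ is therefore differentiable almost everywhere. At a
point of differentiability, divide \eqref{integrated} by $2r$ and let $r\to0$.
Since $I(r)/r\to1$ and $\liminf_{r\to0}E(\mu(t+r))\ge E(\mu(t))$, we obtain
\eqref{evi}.
\end{proof}

\appendix
\section{Proofs of the Classical Facts}

The arguments in this appendix are standard and follow \cite{AGS}. For the lower
bound in section \ref{appprox}, see also \cite[Lemma 3.9]{CCFDNS}.

\subsection{Completeness}
It suffices to show that a sequence in $\X$ with
$\sum_nW_2(\mu_n,\mu_{n+1})<+\infty$ converges. Take a Markov chain $(Y_n)$ in
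which each pair $(Y_n,Y_{n+1})$ is an optimal coupling of $\mu_n,\mu_{n+1}$.
Then $\sum_n\|Y_{n+1}-Y_n\|_{L^2}<+\infty$, so $\|Y_n-Y\|_{L^2}\to0$ for some
random variable $Y$. The law of $Y$ belongs to $\X$ and is the limit of $\mu_n$.

\subsection{The Discrete Variational Inequality}\label{appprox}

\begin{proof}[Proof of Proposition \ref{onestep}]
Write $\Phi=\Phi_\tau(\mu,\cdot)$ and $p=1+\lambda\tau>0$. For
$\nu_0,\nu_1\in D(E)$, take a generalized geodesic with base $\mu$ that
satisfies \eqref{convex}. Expanding the square gives
\begin{align*}
W_2^2(\mu,\nu_\alpha)&\le\|x_1-(1-\alpha)x_2-\alpha x_3\|^2_{L^2(\bomega)}\\
&=(1-\alpha)W_2^2(\mu,\nu_0)+\alpha W_2^2(\mu,\nu_1)-\alpha(1-\alpha)L^2.
\end{align*}
Adding $2\tau$ times \eqref{convex}, we obtain
\begin{equation}\label{phiconvex}
\Phi(\nu_\alpha)\le(1-\alpha)\Phi(\nu_0)+\alpha\Phi(\nu_1)-p\,\alpha(1-\alpha)L^2.
\end{equation}

Fix $\nu_0$. By \eqref{coercive}, there is $M$ such that $\Phi\ge\Phi(\nu_0)-M$
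on the unit ball about $\nu_0$. For $\alpha=1/(L+2)$, the measure $\nu_\alpha$
lies in this ball, so \eqref{phiconvex} gives
$\Phi(\nu_1)\ge\Phi(\nu_0)-M(L+2)+pL^2/2$. The right side is bounded below as a
function of $L$, hence $\inf\Phi$ is finite.

Next, \eqref{phiconvex} with $\alpha=1/2$ shows that, for all
$\nu_0,\nu_1\in D(E)$,
\[ \frac p2\,W_2^2(\nu_0,\nu_1)\le\Phi(\nu_0)+\Phi(\nu_1)-2\inf\Phi. \]
Minimizing sequences are therefore Cauchy. By completeness and lower
semicontinuity, $\Phi$ has a unique minimizer $J_\tau\mu$. The inequality
$\Phi(J_\tau\mu)\le\Phi(\mu)$ gives $E(J_\tau\mu)\le E(\mu)$.

Finally, take $\nu_0=J_\tau\mu$ and $\nu_1=\nu$ in \eqref{phiconvex}. Use
$\Phi(\nu_\alpha)\ge\Phi(\nu_0)$, divide by $\alpha$, and let $\alpha\to0$. The
result is $p\,W_2^2(J_\tau\mu,\nu)\le pL^2\le\Phi(\nu)-\Phi(J_\tau\mu)$, which
is \eqref{devi}.
\end{proof}

\subsection{The Slope Bounds}

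\begin{proof}[Proof of Proposition \ref{slope}]
Put $g=|\partial E|(\mu)$, $r=W_2(\mu,J_\tau\mu)$, and
$\Delta=E(\mu)-E(J_\tau\mu)$. Apply \eqref{convex} with $\omega=\nu_0=\mu$ and
$\nu_1=J_\tau\mu$. Then $x_1=x_2$ almost everywhere, so $L=r$ and
$W_2(\mu,\nu_\alpha)\le\alpha r$. Therefore
\[ \Delta\le\limsup_{\alpha\to0}\frac{E(\mu)-E(\nu_\alpha)}{\alpha}
+\frac{\lambda^-}2r^2\le gr+\frac{\lambda^-}2r^2. \]
On the other hand, \eqref{devi} with $\nu=\mu$ gives
$(2-\lambda^-\tau)r^2\le2\tau\Delta$. Together these yield
\[ r\le\frac{\tau g}{1-\lambda^-\tau},\qquad
\Delta\le r\,(g+\lambda^-r)\le\frac{\tau g^2}{(1-\lambda^-\tau)^2}. \]
If $\nu$ is at distance $w$ from $J_\tau\mu$, then minimality and the triangle
inequality give
\[ 2\tau\,[E(J_\tau\mu)-E(\nu)]\le W_2^2(\mu,\nu)-r^2\le w\,(2r+w). \]
Dividing by $2\tau w$ and letting $w\to0$, we get
$|\partial E|(J_\tau\mu)\le r/\tau\le g/(1-\lambda^-\tau)$.
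\end{proof}

\end{document}
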